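\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Heis}{\mathrm{Heis}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Beyond the main term for Heisenberg extensions]{Beyond the main term in Malle's conjecture for Heisenberg extensions}
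\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count nonic Heisenberg fields of discriminant at most $X$ with an error $O(X^{3/16+\eps})$. For Heisenberg fields of degree $\ell^2$, where $\ell\ge 13$ is prime, we find the true size of the error: there is a negative second main term of order $X^{1/(\ell(\ell-1))}(\log X)^{\ell}$. This second result uses Liu's recent zero-free half-plane for Hecke $L$-functions. For $\ell\le 11$ the second main term is obtained only conditionally.
\end{abstract}

\maketitle

\section{Introduction}

How many number fields have a given Galois group and discriminant at most $X$? For a transitive group $G\subseteq S_n$, Malle \cite{Ma1,Ma2} predicts a main term of size $X^{1/a}$ times a power of $\log X$. Here $a$ is the least value of
\[
\ind(g):=n-\#\{\text{orbits of }g\},\qquad g\in G\setminus\{1\}.
\]
Classical cases include abelian groups \cite{Wr}, cubic fields \cite{DH} and quartic $D_4$-fields \cite{CDO}. Once the main term is known, one asks for the size of the remainder. For cubic fields the answer is a second main term of order $X^{5/6}$, see \cite{BST,TT}.

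We study this question for $\Heis_\ell$, the non-abelian group of order $\ell^3$ and exponent $\ell$, where $\ell$ is an odd prime. Let $N(\Heis_\ell,X)$ count the isomorphism classes of fields of degree $\ell^2$ and absolute discriminant at most $X$ whose normal closure has group $\Heis_\ell$ over $\Q$. Our starting point is the main theorem of \cite{FK}.

\begin{theorema}[Fouvry--Koymans]\label{tFK}
There is a constant $c_3>0$ such that, for every $A>0$,
\[
N(\Heis_3,X)=c_3X^{1/4}+O_A\bigl(X^{1/4}(\log X)^{-A}\bigr).
\]
\end{theorema}

Kl\"uners and Wang \cite{KW} extended the asymptotic to every odd $\ell$ and every base field. It is also a case of the work of Alberts, Lemke Oliver, Wang and Wood \cite[Corollary 1.2]{ALOWW}. The work closest to ours is that of Alberts and Bucur \cite{AB}. They use multiple Dirichlet series and pointwise bounds for $L$-functions to obtain power savings for many nilpotent groups, and for all groups of class two under a hypothesis of Lindel\"of type. We know of no second main term in the literature for $\Heis_\ell$.

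The non-trivial elements of $\Heis_\ell\subseteq S_{\ell^2}$ have one of two indices, namely
\[
a:=(\ell-1)^2\qquad\text{and}\qquad b:=\ell(\ell-1).
\]
So one expects the remainder to be of size about $X^{1/b}$, which is $X^{1/6}$ for nonic fields. Our first theorem covers three quarters of the distance from $1/4$ to $1/6$.

\begin{theorem}\label{tNonic}
For every $\eps>0$ we have
\[
N(\Heis_3,X)=c_3X^{1/4}+O_\eps\bigl(X^{3/16+\eps}\bigr).
\]
\end{theorem}

For all but four odd primes $\ell$ we reach the exponent $1/b$ and go past it.

\begin{theorem}\label{tSecond}
Let $\ell\ge13$ be prime. There are $c_\ell>0$ and a polynomial $P_\ell$ of degree exactly $\ell$, with negative leading coefficient, such that
\[
N(\Heis_\ell,X)=c_\ell X^{1/a}+X^{1/b}P_\ell(\log X)+O_{\ell,\eps}\bigl(X^{(1-\delta_\ell)/b+\eps}\bigr),
\]
where $\delta_\ell=(\ell-12)/(12(\ell^2+\ell-1))$.
\end{theorem}

Put $K:=\Q(\zeta_\ell)$. The leading coefficient of $P_\ell$ is given in \eqref{eLeading}; it is a positive multiple of $\zeta_K(1-1/\ell)$. Theorem \ref{tSecond} rests on the following result from the recent preprint \cite{Liu}, which follows the proof of a zero-free half-plane over $\Q(\sqrt{-3})$ in \cite{OAI}. Theorem \ref{tNonic} uses neither of these preprints.

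\begin{theorema}[Liu]\label{tLiu}
Let $F$ be a cyclotomic field containing the twelfth roots of unity. No finite order Hecke $L$-function of $F$ vanishes in $\re s>11/12$.
\end{theorema}

The same then holds for $K$. Indeed, for $F=\Q(\zeta_{12\ell})$ we have $L_F(s,\xi\circ\Nm_{F/K})=\prod_\nu L_K(s,\xi\nu)$, with $\nu$ running over the characters of $\Gal(F/K)$. The factors can have a pole only at $s=1$, where none of them vanishes. Theorem \ref{tSecond} is therefore the case $\theta=11/12$ of our last result.

\begin{theorem}\label{tGeneral}
Let $\ell$ be an odd prime and $1/2\le\theta<1$. Suppose that no finite order Hecke $L$-function of $K$ vanishes in $\re s>\theta$. If $\theta<1-1/\ell$, then
\[
N(\Heis_\ell,X)=c_\ell X^{1/a}+X^{1/b}P_\ell(\log X)+O\bigl(X^{\gamma+\eps}\bigr),\qquad \gamma:=\frac{\ell+\theta}{(\ell-1)(\ell^2+\ell-1)},
\]
where $\gamma<1/b$, $c_\ell>0$, and $P_\ell$ has degree $\ell$ and negative leading coefficient. If $\theta\ge1-1/\ell$, then $N(\Heis_\ell,X)=c_\ell X^{1/a}+O(X^{\theta/a+\eps})$.
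\end{theorem}

For instance, the Generalized Riemann Hypothesis gives
\[
N(\Heis_3,X)=c_3X^{1/4}+X^{1/6}P_3(\log X)+O\bigl(X^{7/44+\eps}\bigr).
\]

As in \cite{FK}, we count central lifts of bicyclic extensions and detect their existence with characters. From \cite{AB} we take the idea of giving each ramification type its own variable, continuing in one variable at a time, and applying Bochner's tube theorem. As is pointed out there, this leaves the orders of the poles undetermined. We determine them by comparing residues along pairs of polar hyperplanes (Proposition \ref{pPolar}).

Theorem \ref{tNonic} needs more than the available pointwise bounds. Inserted in Proposition \ref{pLine}, the convexity bound continues the generating series only to $\re s>3/14$, a bound of Weyl strength to $\re s>7/34$, and the half-plane of \cite{OAI} to $\re s>11/56$. We prove instead a mean value estimate for a product of three cubic Hecke $L$-functions, using the large sieves of Heath-Brown \cite{HB} and Baier--Young \cite{BY}.

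We do not obtain the second main term unconditionally for $\ell=3,5,7,11$. For $\ell=5,7,11$ our error term is $O(X^{11/(12a)+\eps})$. For $\ell=3$ our method would require, among other things, a mean square bound of Lindel\"of strength at $\re s=2/3$ for a weight one cusp form twisted by cubic Dirichlet characters. We are unable to prove such a bound.

\section{The Heisenberg group}

Throughout, $G=\Heis_\ell$, $\zeta_\ell=e^{2\pi i/\ell}$ and $\alpha:=a/b=1-1/\ell$. The letters $p$ and $r$ denote primes, and $\PP$ is the set of primes congruent to $1$ modulo $\ell$. We write $G_\Q$ and $G_p$ for the absolute Galois groups of $\Q$ and $\Q_p$. Implied constants may depend on $\ell$, $\theta$ and $\eps$.

\subsection{Fields and homomorphisms}
The centre $Z(G)$ has order $\ell$ and is the Frattini subgroup. Let $\Lambda_0,\dots,\Lambda_\ell$ be the lines of $V:=G/Z(G)\cong\F_\ell^2$. Fix a subgroup $H$ of order $\ell$ with image $\Lambda_0$, and let $G$ act on $G/H$. For $\rho\in\Hom(G_\Q,G)$ let $\disc(\rho)$ be the absolute discriminant of the corresponding \'etale algebra of degree $\ell^2$. For $\rho\in\Hom(G_p,G)$ we define $\disc(\rho)$ in the same way, as a power of $p$.

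\begin{lemma}\label{lGroup}
A non-trivial element of $G$ has index $a$ if its image spans $\Lambda_0$, and index $b$ otherwise. Each isomorphism class counted by $N(\Heis_\ell,X)$ comes from exactly $\ell^3(\ell-1)^2$ surjections $G_\Q\to G$.
\end{lemma}

\begin{proof}
The conjugates of $H$ are the $\ell$ non-central subgroups of order $\ell$ in $HZ(G)$, and each of them fixes $\ell$ points. So a non-trivial element has $\ell$ fixed points in the first case and none in the second. Its other orbits have length $\ell$.

The map $\Aut(G)\to\mathrm{GL}(V)$ is onto, with kernel of order $\ell^2$. In particular every field counted comes from a surjection. Two surjections give isomorphic fields exactly when they differ by an automorphism preserving the conjugacy class of $H$, that is, preserving $\Lambda_0$. There are $\ell^2\cdot\ell(\ell-1)^2$ such automorphisms.
\end{proof}

\subsection{Lifting bicyclic extensions}
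By the Kronecker--Weber theorem, each $\psi\in\Hom(G_\Q,V)$ is uniquely a finite sum $\sum_p\psi_p$, with arbitrary $\psi_p\in\Hom(\Z_p^*,V)$. Here $\psi_p=0$ unless $p\in\PP\cup\{\ell\}$. Put
\[
\psi[p]:=\sum_{r\ne p}\psi_r(p)\in V.
\]
Local class field theory identifies $\Hom(G_p,V)$ with $\Hom(\Z_p^*,V)\times V$ in such a way that $\psi|_{G_p}$ corresponds to $(\psi_p,\psi[p])$. Let $S(\psi)$ be the set of $p\in\PP$ with $\psi_p\neq0$. For such $p$ the image of $\psi_p$ is a line $\Lambda_{\tau(p)}$, and we call $\tau(p)$ the \emph{type} of $p$. Each type arises from $\ell-1$ choices of $\psi_p$.

\begin{lemma}\label{lLift}
Let $E_p(\psi,s):=\ell^{-1}\sum_\rho\disc(\rho)^{-s}$, summed over the lifts $\rho:G_p\to G$ of $\psi|_{G_p}$. For $\re s>1/b$ we have
\[
\sum_{\substack{\rho:G_\Q\to G\\ \rho\textup{ lifts }\psi}}\disc(\rho)^{-s}=\prod_pE_p(\psi,s).
\]
Moreover, for $p\ne\ell$,
\[
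E_p(\psi,s)=\begin{cases}
1&\textup{if }p\notin\PP,\\
1+(\ell-1)p^{-bs}&\textup{if }p\in\PP\setminus S(\psi),\\
\ell\,\mathbf 1_{\psi[p]\in\Lambda_0}\,p^{-as}&\textup{if }p\in S(\psi),\ \tau(p)=0,\\
\ell\,\mathbf 1_{\psi[p]\in\Lambda_{\tau(p)}}\,p^{-bs}&\textup{if }p\in S(\psi),\ \tau(p)\ne0.
\end{cases}
\]
\end{lemma}

\begin{proof}
The obstruction to lifting lies in $H^2(G_\Q,\F_\ell)$. As in \cite[\S2]{FK}, this group injects into $\prod_pH^2(G_p,\F_\ell)$: restrict to $K$, whose degree is prime to $\ell$, and use the Hasse principle for the Brauer group. So both sides vanish if $\psi$ has no lift.

Otherwise, fix one lift. The global lifts are its twists by $\bigoplus_p\Hom(\Z_p^*,Z(G))$, and the local lifts are its twists by $\Hom(\Z_p^*,Z(G))\times Z(G)$. The last factor consists of the $\ell$ unramified twists, which do not change the discriminant. This gives the product formula.

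For $p\ne\ell$ we have $\disc(\rho)=p^{\ind(g)}$, where $g$ generates the image of inertia. If $\psi_p=0$, there is an unramified lift, and its ramified twists have central inertia. If $p\in S(\psi)$, then $p\equiv1\bmod\ell$, so a homomorphism $G_p\to G$ is a pair of commuting elements. Two elements commute exactly when their images in $V$ are linearly dependent. Hence there are $\ell^2$ lifts if $\psi[p]\in\Lambda_{\tau(p)}$, and none otherwise. Lemma \ref{lGroup} gives the exponents.
\end{proof}

\subsection{The generating series}
Let $\Phi(s):=\sum_L|\disc L|^{-s}$, where $L$ runs over the isomorphism classes of fields that we are counting. Put
\[
B(w):=\prod_{p\in\PP}\bigl(1+(\ell-1)p^{-w}\bigr),\qquad g_p=g_p(w):=\bigl(1+(\ell-1)p^{-w}\bigr)^{-1}.
\]
The quotient $B(w)/\zeta_K(w)$ is an absolutely convergent Euler product for $\re w>1/2$. For $p\in\PP$ we have $p^\alpha\ge(2\ell+1)^\alpha>\ell$. So $g_p$ is holomorphic for $\re w>\alpha$, and there $g_p=1+O(p^{-2/3})$ uniformly.

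\begin{definition}
Let $J\subseteq I:=\{0,\dots,\ell\}$, $\phi\in\Hom(\Z_\ell^*,V)$ and $v\in V$. For $\mathbf s=(s_0,\dots,s_\ell)$ put
\[
\mathcal Z_{J,\phi,v}(\mathbf s,w):=\sum_{\substack{\psi:G_\Q\twoheadrightarrow V\\ \psi_\ell=\phi,\ \psi[\ell]=v}}\ \prod_{p\in S(\psi)}\frac{g_p(w)}{p^{s_{\tau(p)}}}\prod_{\substack{p\in S(\psi)\\ \tau(p)\in J}}\ell\,\mathbf 1_{\psi[p]\in\Lambda_{\tau(p)}}.
\]
\end{definition}

This converges absolutely when $\re w>\alpha$ and all $\re s_k>1$. The factor $E_\ell(\psi,s)$ depends only on $(\phi,v)=(\psi_\ell,\psi[\ell])$, and we denote it by $E_{\phi,v}(s)$. It is a polynomial in $\ell^{-s}$ with non-negative coefficients. A lift of $\psi$ is surjective if and only if $\psi$ is, so the two lemmas give the following formula.

\begin{proposition}\label{pPhi}
For $\re s>1/a$ and $w=bs$ we have
\[
\Phi(s)=\frac{B(w)}{\ell^3(\ell-1)^2}\sum_{\phi,v}E_{\phi,v}(s)\,\mathcal Z_{I,\phi,v}\bigl((\alpha w,w,\dots,w),w\bigr).
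\]
\end{proposition}

\begin{remark}
This is the Dirichlet series form of the counting formula in \cite[\S2]{FK}, with one difference. The 2021 arXiv version weights the twists ramified at $\ell$ by $1$, while Lemma \ref{lLift} weights them by $\ell-1$. We do not use the explicit expression for $c_3$ given there; for us $c_3$ is the limit of $N(\Heis_3,X)/X^{1/4}$.
\end{remark}

\section{Analytic prerequisites}

\subsection{Three standard lemmas}
For a finite order Hecke character $\xi$ of $K$, let $L(s,\xi)$ be the $L$-function of the associated primitive character. Put $L^*(s,\xi):=(1-1/s)\zeta_K(s)$ if $\xi$ is trivial, and $L^*(s,\xi):=L(s,\xi)$ otherwise.

\begin{lemma}\label{lLindelof}
Assume the hypothesis of Theorem \ref{tGeneral} and fix $\delta>0$. If the conductor of $\xi$ has norm $C$, then $L^*(s,\xi)\ll_\delta(C|s|)^\eps$ for $\re s\ge\theta+\delta$.
\end{lemma}

\begin{proof}
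This is Littlewood's argument \cite[Theorem 14.2]{Ti}. We may take $\delta$ small. Consider $f=\log L^*$ on discs centred at $2+it$. By the convexity bound and the Borel--Carath\'eodory theorem, $f\ll\log(C(2+|t|))$ on the disc of radius $2-\theta-\delta/2$. Also $f\ll1$ for $\re s\ge3/2$. The three circles theorem gives $f\ll(\log(C(2+|t|)))^{1-\delta'}$ on the disc of radius $2-\theta-\delta$, for some $\delta'>0$.
\end{proof}

\begin{lemma}\label{lBochner}
Let $U\subseteq\R^n$ be open and connected. A holomorphic function $f$ on $U+i\R^n$ extends holomorphically to the tube over the convex hull of $U$. If $|f|\le C$, then the extension satisfies the same bound.
\end{lemma}

\begin{proof}
The first claim is Bochner's theorem \cite[Theorem 2.5.10]{Ho}. Applying it to $1/(f-c)$ shows that the extension omits every value $c$ with $|c|>C$.
\end{proof}

\begin{lemma}\label{lPerron}
Let $0<\sigma_1<1$. Suppose that $\Phi$ is meromorphic for $\re s\ge\sigma_1$, with finitely many poles, none on $\re s=\sigma_1$, and with polynomial growth away from the poles. Suppose also that $\int_{-T}^T|\Phi(\sigma_1+it)|\,dt\ll T^{1+\eps}$ for $T\ge1$. Then
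\[
N(\Heis_\ell,X)=\sum_{\re s>\sigma_1}\operatorname{Res}\Bigl(\Phi(s)\frac{X^s}{s}\Bigr)+O(X^{\sigma_1+\eps}).
\]
\end{lemma}

\begin{proof}
We may assume that $X$ is large and lies in $\frac12+\Z$. Choose a smooth $W$ that equals $1$ on $[0,1]$, vanishes beyond $1+X^{-2}$, and satisfies $W^{(j)}\ll_jX^{2j}$. In the strip $\sigma_1\le\re s\le1$ its Mellin transform satisfies
\[
\widetilde W(s)=1/s+O(X^{-2}),\qquad \widetilde W(s)\ll_A|s|^{-1}(1+|s|/X^2)^{-A}.
\]
We have $N(\Heis_\ell,X)=\frac1{2\pi i}\int_{(1)}\Phi(s)\widetilde W(s)X^s\,ds$. Now move the contour to $\re s=\sigma_1$.
\end{proof}

\subsection{Summing over the primes of one type}
For a positive integer $m$ free of $\ell$-th powers, let $\xi_m(\fa):=\bigl(\frac m\fa\bigr)_\ell$ be the power residue symbol of $K$. We view a non-zero $\chi:G_\Q\to\F_\ell$ as an additively written Dirichlet character and put $\tilde\chi(\fa):=\zeta_\ell^{\chi(\Nm\fa)}$. Let $q=q(\chi)$ be the product of the primes of $\PP$ at which $\chi$ ramifies. We call $(\chi,m)$ \emph{admissible} if every prime factor of $m$ divides $\ell q$. There are $O(q^\eps)$ admissible pairs with given $q$, and for each of them the conductor of $\xi_m\tilde\chi^j$ has norm $O(q^{\ell-1})$.

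For $j\in\F_\ell$ we have
\begin{equation}\label{eTrivial}
\xi_m\tilde\chi^j\text{ is trivial}\iff m=1\text{ and }j=0.
\end{equation}
Indeed, replacing $\fa$ by $\bar\fa$ inverts $\xi_m$ and fixes $\tilde\chi$. As $\ell$ is odd, the product is trivial only if both factors are. Since $[K:\Q]$ is prime to $\ell$, this forces $m=1$ and $j=0$.

Fix $k\in I$, as well as $J$, $\phi$ and $v$. Let $\mathcal B$ be the set of $\beta\in\Hom(G_\Q,V)$ such that
\begin{itemize}
\item $\beta_\ell=\phi$ and $\beta[\ell]\equiv v\bmod\Lambda_k$;
\item $S(\beta)$ contains no prime of type $k$;
\item the reduction $\chi:G_\Q\to V/\Lambda_k\cong\F_\ell$ of $\beta$ is non-zero.
\end{itemize}
Then $S(\beta)$ is the set of primes dividing $q=q(\chi)$, and $O(q^\eps)$ elements of $\mathcal B$ have a given $q$. Put $\mathcal A:=\F_\ell$ if $k\in J$, and $\mathcal A:=\{0\}$ otherwise.

\begin{proposition}\label{pLine}
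In the region of absolute convergence we have
\begin{equation}\label{eLine}
\mathcal Z_{J,\phi,v}(\mathbf s,w)=\frac1\ell\sum_{\beta\in\mathcal B}\ \prod_{p\mid q}\frac{g_p}{p^{s_{\tau(p)}}}\sum_m\epsilon(\beta,m)\,\mathcal E_{\chi,m}(s_k)-\mathcal R,
\end{equation}
with the following notation and properties.
\begin{enumerate}
\item[(i)] The integer $m$ runs over the $\ell$-th power free products of $\ell$ and of the primes $p\mid q$ with $\tau(p)\in J$. The $\epsilon(\beta,m)$ are roots of unity, and $\epsilon(\beta,1)=1$.
\item[(ii)] The function $\mathcal R$ does not involve $s_k$. It is holomorphic and bounded when $\re w>\alpha$ and $\re s_h>1+\delta$ for all $h\ne k$.
\item[(iii)] We have
\begin{align*}
\mathcal E_{\chi,m}(z)&:=\prod_{\substack{r\in\PP\\ r\nmid q}}\Bigl(1+\frac{g_r}{r^z}\sum_{j\in\mathcal A}\sum_{\mathfrak r\mid r}\xi_m\tilde\chi^j(\mathfrak r)\Bigr)=\mathcal H_{\chi,m}(z,w)\prod_{j\in\mathcal A}L(z,\xi_m\tilde\chi^j),
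\end{align*}
where $\mathcal H_{\chi,m}$ is holomorphic and $O_\delta(q^\eps)$ for $\re z>1/2+\delta$ and $\re w>\alpha$.
\end{enumerate}
Here $\delta>0$ is arbitrary.
\end{proposition}

\begin{proof}
Let $\lambda$ span $\Lambda_k$. Separating the primes of type $k$, we write $\psi=\beta+\eta\lambda$, where $\beta\in\mathcal B$ and $\eta:G_\Q\to\F_\ell$ is unramified at the primes dividing $\ell q$. Any such sum with $\eta\ne0$ is surjective. So we may drop the surjectivity condition, provided that we subtract the terms with $\eta=0$ and $\beta$ not surjective. These terms form $\mathcal R$.

For $p\mid\ell q$ we have $\psi[p]=\beta[p]+\eta(p)\lambda$. If $p\mid q$, then $V=\Lambda_k\oplus\Lambda_{\tau(p)}$. Hence the condition $\psi[p]\in\Lambda_{\tau(p)}$ reads $\eta(p)=e_p$, for some $e_p\in\F_\ell$ depending only on $\beta$. Likewise $\psi[\ell]=v$ reads $\eta(\ell)=e_\ell$. We insert
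\[
\ell\,\mathbf 1_{\eta(p)=e_p}=\sum_{t_p=0}^{\ell-1}\zeta_\ell^{t_p(\eta(p)-e_p)}
\]
at $p=\ell$ and at the $p\mid q$ with $\tau(p)\in J$. With $m=\prod p^{t_p}$ this produces $\ell^{-1}\sum_m\epsilon(\beta,m)\zeta_\ell^{\eta(m)}$.

If $k\in J$, each prime $r$ ramified in $\eta$ also carries the factor $\ell\,\mathbf 1_{\chi(r)=0}=\sum_j\zeta_\ell^{j\chi(r)}$. The sum over $\eta=\sum_r\eta_r$ is now an Euler product. It equals $\mathcal E_{\chi,m}(s_k)$, because
\[
\sum_{\eta_r\ne0}\zeta_\ell^{\eta_r(m)}=\sum_{\mathfrak r\mid r}\xi_m(\mathfrak r).
\]
Indeed, both sides are $\ell-1$ if $m$ is an $\ell$-th power modulo $r$, and $-1$ otherwise.

Finally, the primes of $K$ above $r\notin\PP\cup\{\ell\}$ have norm at least $r^2$. So the Euler factor of $\mathcal H_{\chi,m}$ is $1+O(r^{-2\re z}+r^{-\re z-2/3})$ at every $r\nmid\ell q$, and it is $O(1)$ at $r\mid\ell q$. This proves (iii).
\end{proof}

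\section{Study of the second main term}

In this section we assume the hypothesis of Theorem \ref{tGeneral} and prove that theorem. We always have $\re w>\alpha$, and we put
\[
\Pi(\mathbf s):=\prod_{k\in I}(1-1/s_k),\qquad F_{J,\phi,v}:=\Pi\cdot\mathcal Z_{J,\phi,v}.
\]

\subsection{Analytic continuation}
Consider the convex set
\[
\Omega:=\Bigl\{(\sigma_k)\in\R^{\ell+1}:\ \sum_{k\in I}\max(0,1-\sigma_k)<1-\theta\Bigr\}.
\]

\begin{proposition}\label{pCont}
Each $F_{J,\phi,v}$ extends holomorphically to $\re\mathbf s\in\Omega$. It is $O(\prod_k|s_k|^\eps)$ when $\re\mathbf s$ stays in a compact subset of $\Omega$, uniformly in $w$.
\end{proposition}

\begin{proof}
Let $U_{k,\delta}$ be the set where $\sigma_k>\theta+\delta$ and $\sigma_h>1+\delta$ for $h\ne k$. Multiply \eqref{eLine} by $\Pi$. By \eqref{eTrivial} and Lemma \ref{lLindelof}, the terms with given $q$ are holomorphic on the tube over $U_{k,\delta}$ and contribute $O(q^{-1-\delta+\eps}|s_k|^\eps)$. Hence $F_{J,\phi,v}\prod_ks_k^{-\eps}$ is holomorphic and bounded on the tube over $\bigl(\bigcup_kU_{k,\delta}\bigr)\times(\alpha,\infty)$. Lemma \ref{lBochner} extends this to the convex hull.

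These open hulls increase as $\delta\to0$, so it remains to see that they cover $\Omega\times(\alpha,\infty)$. Given $(\sigma_k)\in\Omega$, choose $\mu_k>\max(0,1-\sigma_k)/(1-\theta)$ with $\sum_k\mu_k=1$. Then $\sigma_k>\mu_k\theta+1-\mu_k$ for all $k$. So $(\sigma_k)$ is a convex combination of the corners of the $U_{k,0}$, plus a vector with positive entries, as required.
\end{proof}

\subsection{Comparing residues}
We compare $\mathcal Z_{I,\phi,v}$ with the Euler product
\[
\mathcal M(\mathbf s,w):=\prod_{p\in\PP}\Bigl(1+(\ell-1)g_p\sum_{k\in I}p^{-s_k}\Bigr).
\]
This is $\prod_k\zeta_K(s_k)$ times a function that is holomorphic when all $\re s_k>1/2$.

\begin{proposition}\label{pPolar}
Let $\re\mathbf s\in\Omega$, and suppose that $s_h=s_k=1$ for two distinct indices $h,k$. Then $F_{I,\phi,v}=\ell^{-2}\,\Pi\mathcal M$ at $(\mathbf s,w)$.
\end{proposition}

\begin{proof}
Multiply \eqref{eLine} by $\Pi$ and put $s_k=1$, keeping the other real parts above $1$. By \eqref{eTrivial}, only the terms with $m=1$ survive. Hence the restriction of $F_{J,\phi,v}$ to $s_k=1$ depends on $J$ only through $J\cap\{k\}$, and on $v$ only through $v\bmod\Lambda_k$. By analytic continuation this holds on the whole slice $s_k=1$ of our domain, which is convex. The same is true with $h$ in place of $k$.

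Now let $s_h=s_k=1$. Using first $k$ and then $h$, we get
\[
F_{I,\phi,v}=F_{\{k\},\phi,v}=F_{\emptyset,\phi,v}.
\]
This value does not depend on $v$, because $\Lambda_h+\Lambda_k=V$. So it equals $\ell^{-2}\sum_vF_{\emptyset,\phi,v}$.

Without the surjectivity condition, $\sum_v\mathcal Z_{\emptyset,\phi,v}$ would be exactly $\mathcal M$. The non-surjective $\psi$ contribute a linear combination of $1$ and of the products $\prod_{p\in\PP}(1+(\ell-1)g_pp^{-s_j})$ with $j\in I$. Each product has only a simple pole along $s_j=1$. After multiplication by $\Pi$, all these terms vanish on $s_h=s_k=1$.
\end{proof}

\subsection{The final step}
We restrict to $\mathbf s=(\alpha w,w,\dots,w)$ with $w=bs$. The condition $\re\mathbf s\in\Omega$ becomes $\re w>w_0$, where
\[
w_0=\frac{\ell+\theta}{\ell+\alpha}=b\gamma<1\quad\text{if }\theta<\alpha,\qquad w_0=\frac\theta\alpha\ge1\quad\text{if }\theta\ge\alpha.
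\]
In both cases $w_0>\max(\theta,\alpha)$, so Lemma \ref{lLindelof} also bounds $B(w)$. By Propositions \ref{pPhi} and \ref{pCont}, $\Phi$ is meromorphic for $\re s>w_0/b$. Its only possible poles are at $1/a$ and $1/b$, and away from them it is $O(|s|^\eps)$ in closed vertical strips. Thus Lemma \ref{lPerron} applies with $\sigma_1=w_0/b+\eps$, and we only need the residues.

The pole at $1/a$ is at most simple. Its residue is given by the terms $m=1$ of \eqref{eLine} with $k=0$. There $\prod_jL(z,\tilde\chi^j)$ is a Dedekind zeta function, and $\mathcal H_{\chi,1}(1,1/\alpha)$ is an absolutely convergent product of positive factors. Moreover $E_{\phi,v}(1/a)\ge0$, with strict inequality for $\phi=0$. Hence $c_\ell>0$.

Now let $\theta<\alpha$. Expand $F_{I,\phi,v}-\ell^{-2}\Pi\mathcal M$ in powers of $s_1-1,\dots,s_\ell-1$, with $(s_0,w)$ near $(\alpha,1)$. By Proposition \ref{pPolar}, every monomial involves at least $\ell-1$ of these $\ell$ variables. On our line the difference is therefore $O(|w-1|^{\ell-1})$. At $w=1$ the factor $\Pi$ has a zero of order $\ell$, and $B$ has a simple pole. It follows that $\Phi-\Phi_0$ has a pole of order at most $2$ at $s=1/b$, where
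\[
\Phi_0(s):=\frac{B(w)\,\mathcal M(\mathbf s,w)}{\ell^5(\ell-1)^2}\sum_{\phi,v}E_{\phi,v}(s)=\frac1{\ell^3(\ell-1)^2}\prod_p\mathfrak m_p(s).
\]
Here $\mathfrak m_p=1$ for $p\notin\PP\cup\{\ell\}$, while
\[
\mathfrak m_\ell(s)=\frac1{\ell^3}\sum_{\rho:G_\ell\to G}\disc(\rho)^{-s},\qquad
\mathfrak m_p(s)=1+\frac{\ell-1}{p^{as}}+\frac{\ell^2-1}{p^{bs}}\quad(p\in\PP).
\]

The function $\Phi_0(s)$ is $\zeta_K(as)\zeta_K(bs)^{\ell+1}$ times an Euler product that converges absolutely for $\re s>1/(2a)$, and $1/b>1/(2a)$. Let $\kappa$ be the residue of $\zeta_K$ at $1$. Then the residue of $\Phi(s)X^s/s$ at $1/b$ is $X^{1/b}P_\ell(\log X)$, where $\deg P_\ell\le\ell$ and the coefficient of degree $\ell$ is
\begin{equation}\label{eLeading}
\frac{\kappa^{\ell+1}\,\zeta_K(1-1/\ell)}{\ell^3(\ell-1)^2\,b^\ell\,\ell!}\prod_p\Bigl\{\mathfrak m_p(1/b)\prod_{\mathfrak p\mid p}\Bigl(1-\frac1{\Nm\mathfrak p^{\,1-1/\ell}}\Bigr)\Bigl(1-\frac1{\Nm\mathfrak p}\Bigr)^{\ell+1}\Bigr\}.
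\end{equation}
The product over $p$ is positive. The function $\zeta_K$ is negative just to the left of $1$ and has no zero in $(\theta,1)$, so $\zeta_K(1-1/\ell)<0$. This proves Theorem \ref{tGeneral}, and with it Theorem \ref{tSecond}. \qed

\begin{remark}
The factors $\mathfrak m_p$ are the local masses of the Malle--Bhargava heuristic \cite{Bh}. The proof shows that this heuristic gives the correct coefficient of $X^{1/b}(\log X)^j$ for every $j\ge2$.
\end{remark}

\section{Study of the nonic sum}

From now on $\ell=3$ and $K=\Q(\omega)$ with $\omega=\zeta_3$. We assume nothing about zeros. Theorem \ref{tNonic} will follow from the next estimate.

\begin{proposition}\label{pMean}
Uniformly for $Q,T\ge1$ and $3/4\le\sigma\le5$ we have
\[
\sum_{\substack{(\chi,m)\textup{ admissible}\\ q\le Q}}\int_{-T}^T\prod_{j=0}^2\bigl|L^*(\sigma+it,\xi_m\tilde\chi^j)\bigr|\,dt\ll Q^{9/8+\eps}\,T^{1+\eps}.
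\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{tNonic}]
Proposition \ref{pPhi} and Proposition \ref{pLine} with $k=0$ give
\[
\Bigl(1-\frac1{4s}\Bigr)\Phi(s)=h(s)+\sum_{(\chi,m)}h_{\chi,m}(s)\prod_{j=0}^2L^*(4s,\xi_m\tilde\chi^j).
\]
Here $h$ and $h_{\chi,m}$ are holomorphic for $\re s>3/16$, with $h\ll1$ and $h_{\chi,m}(s)\ll q^{-6\re s+\eps}$. Let $3/16+\delta\le\re s\le1$, so that $6\re s\ge9/8+6\delta$. The modulus of a holomorphic function is at most its mean over a small disc. So Proposition \ref{pMean}, summed over dyadic $Q$, shows that the series converges locally uniformly in this strip and grows polynomially. It also gives $\int_{-T}^T|\Phi(3/16+\delta+it)|\,dt\ll_\delta T^{1+\eps}$ for small $\delta>0$. Now apply Lemma \ref{lPerron}. The coefficient of $X^{1/4}$ is $c_3$ by Theorem \ref{tFK}.
\end{proof}

\subsection{Large sieve inequalities}
The letters $x$, $y$, $y_i$ denote elements of $\Z[\omega]$ congruent to $1$ modulo $3$, and $(x/y)$ is the cubic residue symbol. Let $R,M,T\ge1$, let $u$ be any complex sequence, and put $\|u\|^2=\sum|u|^2$. We quote three results. In the first two, $\vartheta$ runs over the primitive Dirichlet characters of conductor at most $R$.

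Gallagher's large sieve \cite[Theorem 7.17]{IK} is
\begin{equation}\label{eGal}
\sum_\vartheta\int_{-T}^T\Bigl|\sum_{n\le M}u(n)\vartheta(n)n^{-it}\Bigr|^2dt\ll(R^2T+M)\|u\|^2.
\end{equation}
If $u$ is supported on squarefree integers prime to $3$, then \cite[Theorem 1.4]{BY} gives
\begin{multline}\label{eBY}
\sum_{\vartheta^3=1}\Bigl|\sum_{n\le M}u(n)\vartheta(n)\Bigr|^2\\
\ll(RM)^\eps\min\bigl(R^{11/9}+R^{2/3}M,\ R^{4/3}+R^{1/2}M,\ R^{5/3}+M\bigr)\|u\|^2.
\end{multline}
With $x$ and $y$ squarefree, \cite[Theorem 2]{HB} gives
\begin{equation}\label{eHB}
\sum_{\Nm y\le R}\Bigl|\sum_{\Nm x\le M}u(x)\Bigl(\frac xy\Bigr)\Bigr|^2\ll(RM)^\eps\bigl(R+M+(RM)^{2/3}\bigr)\|u\|^2.
\end{equation}
We also need the following outcome of the usual duality argument, combined with Huxley's device of subdividing the range of $t$.

\begin{lemma}\label{lDual}
Let $\xi$ run over at most $R$ finite order Hecke characters of $K$ with moduli of norm at most $C$, no two induced by the same primitive character. Then
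\[
\frac1T\sum_\xi\int_{-T}^T\Bigl|\sum_{\Nm\fa\le M}u(\fa)\xi(\fa)\Nm\fa^{-it}\Bigr|^2dt\ll(CMT)^\eps\Bigl(RC+(RCM)^{1/2}+\frac MT\Bigr)\|u\|^2.
\]
\end{lemma}

\begin{proof}
First restrict $t$ to an interval of length $U\in[1,T]$. By duality, the best constant for that interval is at most a fixed multiple of the operator norm of the kernel
\[
\mathcal K(\xi,t;\xi',t')=\sum_\fa\xi(\fa)\overline{\xi'(\fa)}\,\Nm\fa^{-i(t-t')}e^{-\Nm\fa/M}.
\]
Write $\mathcal K$ as a Mellin integral against $\Gamma(z)M^z$, move to $\re z=\eps$, and use the convexity bound. There is a pole only if $\xi=\xi'$, so
\[
\mathcal K\ll\mathbf 1_{\xi=\xi'}\,Me^{-|t-t'|}+(CMT)^\eps CU.
\]
By Schur's test the operator norm is $\ll(CMT)^\eps(M+RCU^2)$. Adding up $O(T/U)$ intervals and dividing by $T$ gives the constant $(CMT)^\eps(M/U+RCU)$. Take for $U$ the point of $[1,T]$ nearest to $(M/RC)^{1/2}$.
\end{proof}

\subsection{Reduction to Dirichlet polynomials}
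The admissible pairs are permuted by $\chi\mapsto2\chi$. So in Proposition \ref{pMean} we may replace the integrand by
\[
|L^*(\sigma+it,\xi_m)|\cdot|L^*(\sigma+it,\xi_m\tilde\chi)|^2.
\]
Fix the component of $\chi$ at $3$ and the power of $3$ dividing $m$. The remaining part of $\omega^\chi$ is the character $n\mapsto(n/y)$, for a unique $y$ with $\Nm y=q$, see \cite[Lemma 2.1]{BY}. Write $y=y_0y_1y_2$ and $q_i=\Nm y_i$, in such a way that the part of $m$ prime to $3$ is $q_1q_2^2$. Cubic reciprocity and the identity $(\Nm x/y)=(x/y)(x/\bar y)^2$ give
\[
\xi_m((x))=\nu(x)\Bigl(\frac x{q_1q_2^2}\Bigr),\qquad
\xi_m\tilde\chi((x))=\nu'(x)\Bigl(\frac{\Nm x}{y_0}\Bigr)\Bigl(\frac x{y_1^2\bar y_2}\Bigr),
\]
with fixed characters $\nu,\nu'$ modulo $9$. The right-hand sides are the values of the associated primitive characters for all $x\equiv1\bmod3$. The two conductors have norms $O(q_1^2q_2^2)$ and $O(q_0^2q_1q_2)$.

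Restrict to $Q_i/2<q_i\le Q_i$, where $Q_i\ge1$. Put $Y:=Q_1Q_2$ and redefine $Q:=Q_0Y$. We write $A\lesssim A'$ for $A\ll(QT)^\eps A'$.

Let $\xi$ be primitive with conductor of norm $O(C)$, and let $|t|\le T$. We use the approximate functional equation with the weight $e^{z^2}/z$, as in the proof of \cite[Theorem 5.3]{IK}. Truncate both sums, and place the integral on $\re z=\eps$ in the first sum and on $\re z=2\sigma-1$ in the dual sum. By Stirling's formula,
\[
L^*(\sigma+it,\xi)\ll1+(CT)^\eps\sum_{\sigma'\in\{\sigma,\sigma+\eps\}}\int_\R\Bigl|\sum_{\Nm\fa\le(C^{1/2}T)^{1+\eps}}\frac{\xi(\fa)}{\Nm\fa^{\sigma'+it+it'}}\Bigr|e^{-t'^2/2}\,dt'.
\]
Now extract the powers of $1-\omega$ from $\fa$ and split the sums dyadically. We are left with polynomials
\begin{align*}
D_0&=\sum_{\Nm x\le M_0}u_0(x)\Bigl(\frac x{q_1q_2^2}\Bigr)\Nm x^{-it},& |u_0|&\le M_0^{-3/4},\\
D_1&=\sum_{\Nm x\le M}u_1(x)\Bigl(\frac{\Nm x}{y_0}\Bigr)\Bigl(\frac x{y_1^2\bar y_2}\Bigr)\Nm x^{-it},& |u_1|&\le M^{-3/4},
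\end{align*}
whose coefficients do not depend on $t$ or on the $y_i$. Their lengths satisfy
\begin{equation}\label{eLengths}
1\le M_0\lesssim YT,\qquad 1\le M\lesssim Q_0Y^{1/2}T.
\end{equation}
Define norms by
\[
\|f\|_e^e:=\frac1{QT}\sum_{y_0,y_1,y_2}\int_{-T}^T|f|^e\,dt.
\]
The underlying measure has bounded mass. Proposition \ref{pMean} is now reduced to
\begin{equation}\label{eGoal}
\|D_0D_1^2\|_1\lesssim Y^{1/8}Q_0^{1/8}.
\end{equation}
For fixed $k$, the power $D_1^k$ has length $M^k$ and coefficients $\lesssim M^{-3k/4}$, so the sum of their squared moduli is $\lesssim M^{-k/2}$. This remains true after collecting terms of equal norm. The analogous statement holds for $D_0^k$.

\subsection{Bounding $D_0$}
Note that $D_0$ does not involve $y_0$.

\begin{lemma}\label{lD0}
We have $\displaystyle\frac1{YT}\sum_{y_1,y_2}\int_{-T}^T|D_0|^4\,dt\lesssim Y^{1/2}$.
\end{lemma}

\begin{proof}
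Each character $(\cdot/q_1q_2^2)$ occurs for $\lesssim1$ pairs $(y_1,y_2)$. Lemma \ref{lDual} with $R\ll Y$ and $C\ll Y^2$ gives
\[
\frac1{YT}\sum_{y_1,y_2}\int_{-T}^T|D_0|^{2k}\,dt\lesssim\frac{Y^2}{M_0^{k/2}}+Y^{1/2}+\frac{M_0^{k/2}}{YT}.
\]
By H\"older's inequality it suffices to find $k\ge2$ for which this is $\lesssim Y^{k/4}$. In view of \eqref{eLengths}, we can take $k=2$ if $M_0\ge Y^{3/2}$, $k=3$ if $Y\le M_0\le Y^{3/2}$, and $k=4$ if $Y^{1/2}\le M_0\le Y$. If $M_0\le Y^{1/2}$, the trivial bound $D_0\ll M_0^{1/4}$ is enough.
\end{proof}

\subsection{Bounding $D_1$}

\begin{lemma}\label{lD1}
For fixed $k\ge1$ we have
\begin{align}
\|D_1\|_{2k}^{2k}&\lesssim Q_0M^{-k/2}+M^{k/2}(Q_0T)^{-1},\label{eA}\\
\|D_1\|_{2k}^{2k}&\lesssim YM^{-k/2}+1+M^{k/2}(YT)^{-1},\label{eB}\\
\|D_1\|_{2k}^{2k}&\lesssim M^{-k/2}+(M^k/Y)^{1/2}+(M^k/Y)^{1/6}.\label{eC}
\end{align}
If $M\le Q_0^{9/4}$, then for all $y_1$, $y_2$ and $t$ we also have
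\begin{equation}\label{eD}
\frac1{Q_0}\sum_{y_0}|D_1|^2\lesssim Q_0^{1/8}.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eA}, fix $y_1,y_2$, collect the terms of $D_1^k$ of equal norm, and apply \eqref{eGal} to the characters $(\cdot/y_0)$. For \eqref{eB}, fix $y_0$ and apply Lemma \ref{lDual} with $R,C\ll Y$. The characters $(\cdot/y_1^2\bar y_2)$ are distinct because $q_1q_2$ is squarefree.

For \eqref{eC}, put $R=\max(Q_1,Q_2)\ge Y^{1/2}$. Fix $t$ and all the $y_i$ except one of $y_1,y_2$ whose range is $R$. Write the summation variable of $D_1^k$ as $d^2x$ with $x$ squarefree, and apply \eqref{eHB} for each $d$. By Minkowski's inequality, the root mean square of $D_1^k$ is
\[
\lesssim\sum_{\Nm d\le M^k}\frac1{\Nm d}\Bigl(\bigl(1+M^kR^{-1}+M^{2k/3}R^{-1/3}\bigr)M^{-k/2}\Bigr)^{1/2},
\]
which gives \eqref{eC}.

Finally, the constant in \eqref{eBY} is $\ll R^{9/8+\eps}M^{1/2}$ whenever $M\le R^{9/4}$. For $M\le R^{1/4}$ this follows from the trivial bound $RM$. The three entries of the minimum cover, in order, the ranges $[R^{1/4},R^{1/2}]$, $[R^{1/2},R^{5/4}]$ and $[R^{5/4},R^{9/4}]$. Collect the terms of $D_1$ of equal norm, and write the norm as $d^2n$ with $n$ squarefree. Minkowski's inequality bounds the square root of the left side of \eqref{eD} by $\lesssim Q_0^{1/16}\sum_{d\le M}1/d$.
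\end{proof}

\subsection{Proof of Proposition \ref{pMean}}
If $M\le Q_0^{9/4}$, we sum over $y_0$ first. Then \eqref{eGoal} follows from \eqref{eD} and Lemma \ref{lD0}.

Suppose now that $M>Q_0^{9/4}$. H\"older's inequality and Lemma \ref{lD0} give
\[
\|D_0D_1^2\|_1\le\|D_0\|_4\|D_1\|_{8/3}^2\lesssim Y^{1/8}\|D_1\|_{8/3}^2.
\]
It remains to show that $\|D_1\|_{8/3}^2\lesssim Q_0^{1/8}$. There are four cases, in which we use \eqref{eLengths} freely.

\begin{enumerate}
\item[(i)] Let $M\le Y^{1/2}$. Then \eqref{eC} with $k=2$ gives $\|D_1\|_4\lesssim1$.

\item[(ii)] Let $Y^{1/2}<M\le Y$. Then \eqref{eC} gives $\|D_1\|_2^2\lesssim(M/Y)^{1/6}$, and \eqref{eB} gives $\|D_1\|_6^6\lesssim YM^{-3/2}+Q_0$. By interpolation,
\[
\|D_1\|_{8/3}^2\le\|D_1\|_2^{5/4}\|D_1\|_6^{3/4}\lesssim Y^{1/48}M^{-1/12}+Q_0^{1/8}\ll Q_0^{1/8}.
\]

\item[(iii)] Let $M>Y$ and $Y\ge Q_0^{3/2}$. Then \eqref{eB} gives
\[
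\|D_1\|_4^4\lesssim1+Q_0Y^{-1/2}\ll Q_0^{1/4}.
\]

\item[(iv)] Let $M>Y$ and $Y<Q_0^{3/2}$. Then $M/(Q_0T)\lesssim Y^{1/2}\le Q_0^{3/4}$. So \eqref{eA} gives $\|D_1\|_2^2\lesssim Q_0M^{-1/2}\le Q_0^{-1/8}$ and $\|D_1\|_4^4\lesssim Q_0^{3/4}$. Hence
\[
\|D_1\|_{8/3}^2\le\|D_1\|_2\|D_1\|_4\lesssim Q_0^{-1/16+3/16}=Q_0^{1/8}.
\]
\end{enumerate}
This proves \eqref{eGoal}, and therefore Proposition \ref{pMean} and Theorem \ref{tNonic}. \qed

\end{document}
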